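\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\io}{\iota}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\lex}{\sqsubseteq}
\newcommand{\Nb}{\mathbb{N}_\bot}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\also}{\mathbin{\&}}
\newcommand{\pif}{\mathsf{if}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\psuc}{\mathsf{suc}}
\newcommand{\ppre}{\mathsf{pre}}
\newcommand{\Y}{\mathsf{Y}}

\title{A Short Semantic Refutation of Berry's Conjectures\\ about the Stable Order in PCF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
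Besides its extensional order, the fully abstract model of PCF carries the stable order of G\'erard Berry. Fritz M\"uller refuted two conjectures of Berry about it:

\noindent
1) that the two orders make every domain a bidomain. In fact the stable order is not even bounded complete.

\noindent
2) that stably ordered finite elements are denoted by syntactically ordered terms. In fact they need not even be joined by a chain of syntactic steps.

We give a short proof of these results. As in M\"uller's paper, the counter-examples lie in finitary PCF of second-order types. We observe that the syntactic order between two elements is a definability property of a single function. Each counter-example is then settled by one of Sieber's logical relations. No normal form theorem, no traces and no stability theorem are needed.
\end{abstract}

\section{Introduction}

PCF is the simply typed lambda calculus with integers, a conditional and recursion \cite{Plotkin}. Milner \cite{Milner} constructed its order-extensional fully abstract cpo-model, in which the pointwise order $\lex$ of functions is the observational preorder of terms. Berry \cite{Berry} added a finer order to this model, the \emph{stable order} $\leq$. Roughly, $a\leq b$ means that $b$ extends $a$ and needs just as much of the input as $a$ does to produce the results of $a$. He raised two conjectures, see also \cite{BCL}.

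\medskip\noindent
\textbf{1)} Every domain of the model is a \emph{bidomain}. This requires, among other things, that $\leq$ be bounded complete and distributive.

\medskip\noindent
\textbf{2)} Finite elements $a\leq b$ are always denoted by normal forms $M\prec N$. Here $\prec$ is the \emph{syntactic order}: $N$ results from $M$ by filling in undefined subterms.

\medskip
M\"uller \cite{Mueller} refuted both. He also refuted his own weakening of the second, the \emph{chain conjecture}, which allows finitely many $\prec$-steps separated by observational equivalences. We prove these results in the following form. An element has \emph{grade} $i$ if it involves only the integers $0,\dots,i$; exact definitions are in sections \ref{s:syntax} and \ref{s:semantics}.

\begin{thm}\label{t:main}
The order-extensional fully abstract model of PCF contains finite elements
\begin{enumerate}
\item[(a)] $a\leq b$, of type $(\io\to\io\to\io)\to\io$ and grade $1$, that are not denoted by any terms $M\prec N$;
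\item[(b)] $u,v$, of type $\io\to(\io\to\io\to\io)\to\io$ and grade $2$, that have a stable upper bound but no least one;
\item[(c)] $a\leq b$, of type $(\io\to\io\to\io)\to(\io\to\io)\to\io$ and grade $2$, that are not joined by any chain.
\end{enumerate}
\end{thm}

The grades, and the type in (a), are those of \cite{Mueller}. For (b) and (c) M\"uller uses two binary parameters, whereas we need only one. Remark \ref{r:types} gives the examples in his type as well.

The proof in \cite{Mueller} (see also \cite{Mueller:thesis}) is the only earlier one that we know. It first establishes a Game Term Theorem, which brings finite terms into a normal form while preserving $\prec$. It reads the stable order off traces, which rest on Berry's theorem that all functions of the model are conditionally multiplicative, and it uses a theorem on minimal stable upper bounds. Each counter-example then gets its own induction on game terms.

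Two observations let us do without all this. First, $a$ and $b$ are denoted by terms $M\prec N$ exactly if there is a definable function $h$ with $h\bot=a$ and $h\,0=b$. So the second conjecture is about definability, and logical relations apply to it. M\"uller had asked whether a semantic argument is possible here \cite[section 5.1]{Mueller}. Second, each stable inequality that we need has the same shape: the larger element passes the smaller one as an argument to a parameter, and whenever the smaller one converges, the parameter is forced to evaluate this argument. Such an inequality can be checked in a few lines.

Several ingredients are borrowed. The logical relations and their invariance lemma are Sieber's \cite{Sieber}; we include the proof. The device of making a parameter strict by asking it for two different results is M\"uller's. Our examples are reduced and rearranged versions of his, from sections 5.1, 6.1 and 7 of \cite{Mueller}. He also applies the ternary relation $S$ below, to essentially our triple $(L_1,R_2,K)$, in an alternative proof for his example against distributivity. Relating two points by a map out of $\{\bot,0\}$ is familiar from synthetic domain theory as the link relation \cite{Phoa}. What we add is its use for the syntactic order, the four-place relation that excludes chains, and the simpler examples, in particular the ground parameter that destroys bounded completeness.

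We treat only the refutations. The complementary results of \cite{Mueller}, on first-order types, on unary PCF and on chains of prescribed length, are not reproved and not used.

The sections are as follows.
\begin{enumerate}
\setcounter{enumi}{1}
\item Syntax of PCF.
\item Semantics of PCF: the standard facts that we assume, and the stable order.
\item Switches, tests and sequentiality relations: the tools for all examples.
\item Stably ordered elements without ordered terms: part (a).
\item A bounded pair without stable lub: part (b).
\item Stably ordered elements without a chain: part (c).
\item Outlook.
\end{enumerate}

\section{Syntax of PCF}\label{s:syntax}

The \textbf{types} are $\io$ (integers) and $\si\to\tau$. The \textbf{constants} are the numerals $0,1,2,\dots$, the functions $\psuc,\ppre\colon\io\to\io$, and the conditional $\pif\colon\io\to\io\to\io\to\io$, which tests for $0$. The \textbf{terms} are built from constants, variables and an undefined term $\Omega$ of each type by abstraction, application and the fixpoint construct $\Y M$.

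The \textbf{syntactic order} $M\prec N$ holds if $N$ results from $M$ when some occurrences of $\Omega$ are replaced by terms of the same type.

For $M,N\colon\io$ and $k\geq0$ we use the abbreviations
\begin{align*}
M\also N &\;:=\; \ite{M}{N}{\Omega},\\
(M=0) &\;:=\; M\also 0,\\
(M=k+1) &\;:=\; \ite{M}{\Omega}{(\ppre\,M=k)}.
\end{align*}
Thus $(M=k)$ yields $0$ if $M$ yields $k$, and is undefined otherwise.

\section{Semantics of PCF}\label{s:semantics}

Let $(D^\si,\lex)$ be the domains of Milner's model. Two closed terms have the same denotation there iff they are observationally equivalent. An element is \emph{definable} if it is the denotation $\sem{M}$ of a closed term $M$.

For $d\in D^{\si_1\to\dots\to\si_n\to\io}$, the notation $d\vec x$ always means application to all $n$ arguments. Vectors are ordered componentwise. We call $d$ the \emph{limit} of an increasing sequence $(d_k)$ if $d\vec x=\bigsqcup_k d_k\vec x$ for all $\vec x$. We assume only the following basic properties of the model \cite{Milner,BCL}.

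\begin{enumerate}
\item[(F1)] $D^\io$ is the flat domain $\Nb$, and $D^{\si\to\tau}$ is a set of monotone functions from $D^\si$ to $D^\tau$, ordered pointwise. Each domain has a least element $\bot$ and binary glbs $\sqcap$, both given pointwise.
\item[(F2)] Constants, abstraction and application have their usual meanings. The term $\Omega$ denotes $\bot$. If $M$ denotes $f$, then $\Y M$ denotes the limit of $(f^k\bot)_k$.
\item[(F3)] Define projections $\psi_i$ by $\psi_i x=x$ for $x\in\{0,\dots,i\}$ and $\psi_i x=\bot$ for the other $x\in\Nb$, and by $\psi_i f=\psi_i\circ f\circ\psi_i$ at function types. For every element $d$, the $\psi_i d$ are definable and form an increasing sequence with limit $d$.
\end{enumerate}

An element $d$ is \emph{finite of grade} $i$ if $\psi_i d=d$. Completeness of the domains plays no role. So the proof also applies to the non-complete fully abstract models considered in \cite[section 3]{Mueller}, which share (F1)--(F3).

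\begin{defi}[Berry {\cite[4.8.6]{Berry}}]\label{d:stable}
On $D^\io$ the \emph{stable order} $\leq$ is $\lex$. For $a,b\in D^{\si\to\tau}$ we have $a\leq b$ iff
\begin{enumerate}
\item[(i)] $ax\leq bx$ for all $x$, and
\item[(ii)] $ax\sqcap by=ay\sqcap bx$ for all $x,y$ that have a common upper bound for $\leq$.
\end{enumerate}
\end{defi}

\begin{lem}\label{l:stable}\leavevmode
\begin{enumerate}
\item[(1)] If $a\leq b$, then $a\lex b$.
\item[(2)] If $a\vec x=a\vec y\sqcap b\vec x$ for all $\vec x\lex\vec y$, then $a\leq b$.
\item[(3)] If $a\leq b$ are functions, then $a\bot=ax\sqcap b\bot$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (i) by induction on the type.

(2) Again we use induction on the type. At $\io$ the hypothesis says $a\lex b$. At a function type it is inherited by $ax$ and $bx$, which gives (i). If $x,y\leq z$, then $x,y\lex z$, and so $ax=az\sqcap bx$ and $ay=az\sqcap by$. Hence both sides of (ii) equal $az\sqcap bx\sqcap by$.

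(3) By (2) we have $\bot\leq x$ and $x\leq x$. So (ii) gives $a\bot\sqcap bx=ax\sqcap b\bot$, and the left side is $a\bot$ by (1).
\end{proof}

\begin{defi}
We write $a\lhd b$ if $a=\sem{M}$ and $b=\sem{N}$ for some closed terms $M\prec N$. A \emph{chain} from $a$ to $b$ is a sequence $a=c_0\lhd c_1\lhd\dots\lhd c_n=b$ with $n\geq0$.
\end{defi}

The terms in this definition are arbitrary. They need not be normal forms and may contain $\Y$.

\section{Switches, tests and sequentiality relations}

\subsection{Switches}

All the differences between two terms $M\prec N$ can be put under the control of one ground variable.

\begin{lem}[Switch Lemma]\label{l:switch}
For $a,b\in D^\si$ we have $a\lhd b$ iff there is a definable $h\in D^{\io\to\si}$ with $h\bot=a$ and $h\,0=b$. In particular, $a\lhd b$ implies $a\lex b$.
\end{lem}

\begin{proof}
Let $M\prec N$ denote $a$ and $b$, and let $z\colon\io$ be a fresh variable. Wherever $N$ has a subterm $P$ in place of an $\Omega$ of $M$, replace $P$ by $\la\vec x.\,z\also(P\vec x)$, with $\vec x$ fresh and $P\vec x\colon\io$. In any environment, the new subterm denotes $\bot$ if $z$ is $\bot$, and denotes the same as $P$ if $z$ is $0$. So if $H$ is the resulting term, then $h=\sem{\la z.H}$ is as required.

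Conversely, if $h=\sem{F}$, then $F\,\Omega\prec F\,0$ denote $a$ and $b$.
\end{proof}

\subsection{Tests}

A \emph{test} is an element $a$ with $a\vec x\in\{\bot,0\}$ for all $\vec x$. It \emph{accepts} $\vec x$ if $a\vec x=0$. By Lemma \ref{l:stable}(2), two tests $a\lex b$ satisfy $a\leq b$ as soon as the following holds:
\begin{equation}
\text{if $\vec x\lex\vec y$, $a$ accepts $\vec y$ and $b$ accepts $\vec x$, then $a$ accepts $\vec x$.}
\tag{$*$}
\end{equation}

All our counter-examples are of the form $\sem{\la\vec x.E}$, with $E$ given by the grammar
\[
E\;::=\;(x\,X_1\dots X_m=k)\;\mid\;E\also E,
\qquad\qquad
X\;::=\;\Omega\;\mid\;k\;\mid\;E .
\]
Here $x$ is a variable that takes $m\geq 0$ ground arguments, and $k$ is a numeral. Such an element is a test. If all the numerals $k$ are at most $i$, it is finite of grade $i$. Indeed, every argument $X_j$ then has its value in $\{\bot,0,\dots,i\}$, and the result of every call is only compared with some $k\leq i$. So, by induction on $E$, the value of $E$ does not change when $\psi_i$ is applied to the values of its variables.

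\subsection{Sequentiality relations}

\begin{defi}[Sieber \cite{Sieber}, see also {\cite[Definition 3.1]{PP}}]
For $\emptyset\neq I\subseteq J\subseteq\{1,\dots,n\}$ let
\[
S_{I,J}=\{(d_1,\dots,d_n)\in\Nb^n \mid d_i=\bot\text{ for some }i\in I,\text{ or all }d_j\text{ with }j\in J\text{ are equal}\}.
\]
A \emph{sequentiality relation} $\rho$ is an intersection of such relations. It is extended to function types as a logical relation: $(f_1,\dots,f_n)\in\rho$ iff $(f_1x_1,\dots,f_nx_n)\in\rho$ for all $(x_1,\dots,x_n)\in\rho$.
\end{defi}

\begin{lem}[Sieber]\label{l:sieber}
Every element $d$ of the model is invariant under every sequentiality relation $\rho$, that is, $(d,\dots,d)\in\rho$.
\end{lem}

\begin{proof}
Elements of $\Nb$ are clearly invariant. The functions $\psuc$, $\ppre$ and $\pif$, applied componentwise, preserve each $S_{I,J}$, and hence every intersection. For if the first argument tuple has $\bot$ at an index in $I$, then so has the result. Otherwise that tuple is a fixed integer on $J$. Then the result of $\psuc$ or $\ppre$ is constant on $J$, and the result of $\pif$ agrees on $J$ with one of the two branches. This suffices, since membership in $S_{I,J}$ depends only on the components in $J$.

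At any type, a tuple is in $\rho$ iff it sends related argument vectors to related ground values. So $\rho$ contains $(\bot,\dots,\bot)$. It is also closed under componentwise limits, because increasing sequences in $\Nb^n$ are eventually constant.

It follows by induction on terms that every term has related denotations in related environments. The cases of variables, application and abstraction hold by definition, and the case $\Y M$ holds by closure under limits. Thus all definable elements are invariant, and by (F3) so are all elements.
\end{proof}

Call $d_1,d_2\in\Nb$ \emph{compatible} if they are equal or one of them is $\bot$. We use two relations, $S=S_{\{1,2\},\{1,2,3\}}$ and $T=S_{\{1,2\},\{1,2\}}\cap S_{\{1,2,3\},\{1,2,3,4\}}$. At ground type they read:
\begin{align*}
(d_1,d_2,d_3)\in S &\iff \text{if $d_1,d_2\neq\bot$, then all three are equal;}\\
(d_1,d_2,d_3,d_4)\in T &\iff \text{$d_1,d_2$ are compatible, and}\\
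&\phantom{{}\iff{}}\text{if $d_1,d_2,d_3\neq\bot$, then all four are equal.}
\end{align*}
In both relations the first two components are compatible. Both contain every tuple with $\bot$ in one of these two places.

The first consequence is the familiar absence of parallel or.

\begin{lem}\label{l:por}
If $f\in D^{\io\to\io\to\io}$ and $f\,0\,\bot=f\,\bot\,0=0$, then $f$ is constantly $0$.
\end{lem}

\begin{proof}
Apply $f$ to the triples $(0,\bot,\bot)$ and $(\bot,0,\bot)$ of $S$. This gives $(0,0,f\bot\bot)\in S$, so $f\bot\bot=0$.
\end{proof}

Our tests will be applied to variants of the left and the right sequential or. For $k=1,2$ put
\[
L_k=\sem{\la xy.\,\ite{x}{0}{((x=k)\also(y=k)\also 1)}},
\qquad R_k\,x\,y=L_k\,y\,x,
\qquad G_k\,x=L_k\,x\,x .
\]
So $L_kxy$ is $0$ if $x=0$, is $1$ if $x=y=k$, and is $\bot$ otherwise. The function $G_k$ sends $0$ to $0$, $k$ to $1$, and everything else to $\bot$. Let $K=\sem{\la xy.0}$ and $Z=\sem{\la x.0}$.

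\begin{lem}\label{l:args}
$(L_1,R_2,K)\in S$, \quad $(L_1,R_1,\bot,\bot)\in T$, \quad $(G_1,G_2,Z,Z)\in T$.
\end{lem}

\begin{proof}
Let $x,x'$ be compatible, let $y,y'$ be compatible, and suppose that $L_kxy$ and $R_lx'y'$ are both defined. If $L_kxy=1$, then $y=k$, so $y'\neq0$. Hence $R_lx'y'=1$ and $y'=l$, so $k=l$. Symmetrically, $R_lx'y'=1$ implies $L_kxy=1$. Thus the two results are equal, and they are $0$ if $k\neq l$.

Now apply each of the three tuples to related arguments. If one of the first two results is $\bot$, there is nothing to show. Otherwise the results are $(0,0,0)$ for the first tuple, and of the form $(m,m,\bot,\bot)$ for the second. For the third they are $(0,0,0,0)$, since $G_1x=L_1xx$ and $G_2x'=R_2x'x'$.
\end{proof}

\section{Stably ordered elements without ordered terms}\label{s:second}

Let $f\colon\io\to\io\to\io$, and consider
\[
A\;=\;(f\,0\,\Omega=0)\also(f\,1\,1=1),
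\qquad\qquad
B\;=\;(f\,A\,0=0).
\]
The tests $a=\sem{\la f.A}$ and $b=\sem{\la f.B}$ are finite of grade $1$.

The idea is that a function accepted by $a$ must evaluate its first argument. On such a function $B$ runs all of $A$, so it needs no less information than $A$. But $B$ runs $A$ inside a call of $f$, and no switch can move it out.

\begin{prop}\label{p:a}
We have $a\leq b$, but not $a\lhd b$. So Berry's second conjecture is false.
\end{prop}

\begin{proof}
If $a$ accepts $f$, then $f(af)\,0=f\,0\,0=0$. So $a\lex b$. For $(*)$, let $f\lex f'$, let $a$ accept $f'$, and let $b$ accept $f$. If $af=\bot$, then $f\bot0=0$, and hence $f'\bot0=0$. As also $f'0\bot=0$ and $f'\,1\,1=1$, this contradicts Lemma \ref{l:por}. So $a\leq b$.

Suppose $a\lhd b$, and take $h$ from the Switch Lemma. Applying $h$ to the triples $(\bot,0,\bot)$ and $(L_1,R_2,K)$ of $S$ gives $(aL_1,\,bR_2,\,aK)\in S$, by Lemma \ref{l:sieber}. But this triple is $(0,0,\bot)$.
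\end{proof}

\section{A bounded pair without stable lub}\label{s:first}

Let $w\colon\io$ and $f\colon\io\to\io\to\io$, and consider
\begin{align*}
U&=(w=0)\also(f\,0\,\Omega=0)\also(f\,1\,1=1), & C&=(f\,U\,V=0),\\
V&=(w=0)\also(f\,\Omega\,0=0)\also(f\,2\,2=1), & C'&=(w=0)\also C.
\end{align*}
Let $u,v,c,c'$ be the tests obtained by prefixing $\la wf$. They are finite of grade $2$.

The idea is that every upper bound of $u$ and $v$ accepts $(0,K)$, although neither $u$ nor $v$ does. The bound $c$ accepts it without reading $w$, while $c'$ reads $w$. A stable lub would have to agree with both.

\begin{prop}\label{p:b}
Both $c$ and $c'$ are stable upper bounds of $u$ and $v$, but $u$ and $v$ have no stable lub. So Berry's first conjecture is false.
\end{prop}

\begin{proof}
If $u$ accepts $(w,f)$, then $w=0$ and $f\,0\,\bot=0$, so $c'$ accepts $(w,f)$. Thus $u\lex c'\lex c$. To check $(*)$ for $u$ and $c$, let $(w,f)\lex(w',f')$, let $u$ accept $(w',f')$, and let $c$ accept $(w,f)$. If $uwf=\bot$, then $f\bot(vwf)=0$ with $vwf\lex0$, and hence $f'\bot0=0$. As also $f'0\bot=0$ and $f'\,1\,1=1$, this contradicts Lemma \ref{l:por}. So $(*)$ holds for $u$ and $c$, and therefore also for $u$ and $c'$. This proves $u\leq c$ and $u\leq c'$. The argument for $v$ is symmetric.

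Suppose that $e$ is a stable lub of $u$ and $v$. Then $e\,0\,L_1=0$ because $u\lex e$, and $e\,0\,R_2=0$ because $v\lex e$. Since $(L_1,R_2,K)\in S$, Lemma \ref{l:sieber} gives $e\,0\,K=0$. From $e\leq c$ and Lemma \ref{l:stable}(3) we get
\[
e\,\bot\,K\;=\;e\,0\,K\sqcap c\,\bot\,K\;=\;0 .
\]
But $e\lex c'$ and $c'\bot K=\bot$, a contradiction.
\end{proof}

\begin{rem}\label{r:distr}
As in \cite[section 6.1]{Mueller}, the first conjecture fails even at type $(\io\to\io\to\io)\to\io$. The elements $u0$ and $v0$ have the stable upper bound $c0$. Suppose that they have a stable lub $e$. Then $e\lex c0$, and $eK=0$ as above. The test $t=\sem{\la f.(f\,\Omega\,\Omega=0)}$ accepts only $K$, so $t\lex e$. If $f\lex K$ and $e$ accepts $f$, then $c0$ accepts $f$ while $u0$ and $v0$ do not, so $f\bot\bot=0$. Hence $t\leq e$ by $(*)$. But $t\sqcap u0=t\sqcap v0=\bot$. So the stable glb of $t$ with $e$ is $t\neq\bot$, while its stable glbs with $u0$ and with $v0$ are $\bot$. Thus the domain is not distributive.
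\end{rem}

\section{Stably ordered elements without a chain}\label{s:chain}

Let $f\colon\io\to\io\to\io$ and $g\colon\io\to\io$. We now put
\[
A\;=\;(g\,0=0)\also(f\,1\,1=1)\also\bigl(f\,(g\,1=1)\,(g\,2=1)=0\bigr),
\qquad\quad
B\;=\;(g\,A=0).
\]
The tests $a=\sem{\la fg.A}$ and $b=\sem{\la fg.B}$ are finite of grade $2$.

The idea is that $A$ makes sure that $g$ is not constant, but leaves it to $f$ whether to look at $g\,1$ or at $g\,2$. The test $b$ accepts the constant $g=Z$ without calling $f$ at all. We show that no syntactic step above $a$ can remove this behaviour.

\begin{prop}\label{p:c}
We have $a\leq b$, but there is no chain from $a$ to $b$. So the chain conjecture is false.
\end{prop}

\begin{proof}
If $a$ accepts $(f,g)$, then $g(afg)=g\,0=0$. So $a\lex b$. For $(*)$, let $(f,g)\lex(f',g')$, let $a$ accept $(f',g')$, and let $b$ accept $(f,g)$. If $afg=\bot$, then $g\bot=0$, so $g'$ is constantly $0$. The last condition of $A$ then says $f'\bot\bot=0$, which contradicts $f'\,1\,1=1$. So $a\leq b$.

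Suppose that $a=c_0\lhd\dots\lhd c_n=b$. The test $a$ accepts $(L_1,G_1)$ and $(R_1,G_2)$. Every $c_j$ is a test that accepts these two pairs, since $a\lex c_j\lex b$. For $j<n$ take $h$ with $h\bot=c_j$ and $h\,0=c_{j+1}$, and apply it to the following three tuples of $T$:
\[
(\bot,\bot,0,\bot),\qquad (L_1,R_1,\bot,\bot),\qquad (G_1,G_2,Z,Z).
\]
Lemma \ref{l:sieber} gives
\[
(0,\;0,\;c_{j+1}\bot Z,\;c_j\bot Z)\in T .
\]
So if $c_{j+1}$ accepts $(\bot,Z)$, then so does $c_j$. But $b$ accepts $(\bot,Z)$, and $a$ does not.
\end{proof}

Propositions \ref{p:a}, \ref{p:b} and \ref{p:c} together prove Theorem \ref{t:main}.

\begin{rem}\label{r:types}
Parts (b) and (c) also hold at M\"uller's type $(\io\to\io\to\io)\to(\io\to\io\to\io)\to\io$, with the same proofs. In section \ref{s:first}, make $w$ binary, write $(w\,\Omega\,\Omega=0)$ for $(w=0)$, and use $K$ in place of the value $0$ of $w$. In the present section, make $g$ binary, write $g\,X\,X$ for each call $g\,X$, and use the tuple $(L_1,R_2,K,K)$ in place of $(G_1,G_2,Z,Z)$. It lies in $T$ by the proof of Lemma \ref{l:args}.
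\end{rem}

\section{Outlook}

M\"uller closes his paper by asking for semantic conditions that are necessary for the syntactic order and stronger than the stable order. The Switch Lemma reduces $a\lhd b$ to the definability of one function. Through it, every sequentiality relation yields a necessary condition, and Propositions \ref{p:a} and \ref{p:c} show that these conditions do not follow from $a\leq b$. The opposite problem, to describe the stable order syntactically, is not addressed here.

Each of our examples has exactly one binary parameter. They are therefore consistent with M\"uller's expectation that both conjectures hold at second-order types whose parameters have arity at most one. By the Switch Lemma, the second conjecture at such a type $\si$ is a definability question at the type $\io\to\si$, which is of the same kind.

\end{document}
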